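\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\DD}{{\mathfrak D}}

\begin{document}

\title{Vassiliev invariants of closed 3-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two closed 3-braids with the same Vassiliev invariants are isotopic, up to
reversal of orientation. We also prove that Vassiliev invariants classify the unoriented
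Montesinos knots with three rational tangles. Both results are obtained from the link
polynomials attached to the spin representations of $\mathfrak{so}_{2n+1}$. At roots of unity
of prime order, the representations of $B_3$ which compute these polynomials specialize to
Weil representations. We identify their first order variation with an explicit cocycle
of Eisenstein type. When the prime tends to infinity, this cocycle yields the representation
numbers of a binary quadratic form attached to the braid.
\end{abstract}
\maketitle

\section*{Introduction}

The invariants of finite type of knots were introduced by Vassiliev (\cite{Va}). Birman and Lin
(\cite{BL}) described them combinatorially and related them to the quantum invariants.
Whether they separate knots is a basic open problem (\cite{Oh}, Conjecture 2.5). They are known to
separate braids (see \cite{BN}), but much information is lost when a braid is closed, and this
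result does not settle the problem for the closures of braids with three strands.

Closed 3-braids are a classical test for link invariants. They were classified by Birman and
Menasco (\cite{BM1}). Birman found distinct closed 3-braids with the same Jones and HOMFLY-PT
polynomials (\cite{Bi}; see \cite{BM2} for a discussion of such coincidences). Moreover, multiplying a
braid by an element lying deep in the lower central series of the pure braid group does not change
the Vassiliev invariants of low order of its closure (\cite{Sta}), so that invariants of unbounded
order have to be considered.

We solve the separation problem, up to orientation, for this family and for a second one:

(a) two closed 3-braids with the same Vassiliev invariants are isotopic, possibly after reversing
all the components of one of them (Theorem \ref{thm:braids});

(b) two Montesinos links with three rational tangles and nonzero determinant which have the same
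Vassiliev invariants are isotopic as unoriented links. For a larger number of tangles, and under a
congruence condition, we obtain the classification up to mutation (Theorem \ref{thm:mont}).

These statements compare links within each family. They leave aside the question whether Vassiliev
invariants can detect orientation, to which the expected answer for knots is negative according to
\cite{Oh}, Conjecture 2.7 (see also \cite{Ku}).

The proof has three steps. We first show that the spin polynomials of a closed 3-braid, together
with its exponent sum, determine its traces in a sequence of representations $\rho_n$ of $B_3$ which
depend on a parameter $w$. When $\ell=2n+1$ is prime and $w$ is a primitive $\ell$th root of unity,
$\rho_n$ is the even Weil representation and sees only the reduction of the braid modulo $\ell$. The second
step computes the derivative of $\rho_n$ at these points. It is a cocycle built from products of
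cotangents, in the manner of Dedekind sums. In the third step, we take Fourier coefficients with
respect to the choice of the root of unity and let $\ell$ tend to infinity. For the trace of a braid with
hyperbolic image in $\on{SL}_2(\ZZ)$, the limit is a telescoping series which counts the
representations of integers by a binary quadratic form. These numbers determine the braid up to
conjugation and reversal.

The three steps occupy Sections \ref{sec:1}, \ref{sec:2} and \ref{sec:3}. Section \ref{sec:4} contains the
proof of (a), including the case of unequal exponent sums, and Section \ref{sec:5} that of (b). In Section
\ref{sec:6}, we point out what the method leaves open.

Several ingredients come from earlier work. We rely on Wenzl's description of the intertwiners of
spin representations (\cite{We}; see also \cite{BER}). The difference operator of Section \ref{sec:1} is Macdonald's
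operator of type $A_1$, whose relation with $\on{SL}_2(\ZZ)$ was found by Cherednik and Kirillov
(\cite{Ch,Ki}). Rowell and Wenzl (\cite{RW}) identified the spin representations of braid groups at level two
with the Gaussian representations of \cite{GJ}; what is added here is the term of order one. The limit
cocycle of Section \ref{sec:3} is of the kind used by Sczech (\cite{Sc}), and its summation along the orbits of a
hyperbolic matrix is familiar from the theory of zeta functions of real quadratic fields
(\cite{Za,Sc}). Other aspects of the Vassiliev invariants of closed 3-braids, and of families of knots depending
on finitely many parameters, are studied in \cite{BT} and \cite{LS}.

\section{Spin polynomials and representations of $B_3$} \label{sec:1}

In this section, we give an explicit model for the action of $B_3$ on the tensor cube of a spin
representation. Its irreducible constituents turn out to be independent of the rank, up to a
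character. This allows us to recover their traces from the spin polynomials.

\subsection{Reminders on spin polynomials}

Links are oriented and lie in $S^3$. Two links are called {\it V-equivalent} if all the complex
valued Vassiliev invariants agree on them. For $\gamma\in B_3=\langle\sigma_1,\sigma_2\rangle$, we denote
by $e(\gamma)$ its exponent sum, by $\hat\gamma$ its closure, and by $\gamma^{rev}$ the braid obtained by
reading $\gamma$ backwards. The closure of $\gamma^{rev}$ is $\hat\gamma$ with the opposite orientation. We set
$\Delta:=\sigma_1\sigma_2\sigma_1$.

Let $n\geq1$. We consider $U_q(\mathfrak{so}_{2n+1})$ over $\CC(q^{1/2})$, the short roots having squared
length $2$. By a {\it monomial} we mean an element $\pm q^{h/2}$, $h\in\ZZ$. We set
$$
w:=\ii q^{-1},\qquad \{r\}:=w^r-w^{-r},\qquad x_k:=w^{2k+1}+w^{-2k-1},
$$
where $\ii=\sqrt{-1}$. For $0\leq j\leq n$, let $\Lambda_j$ and $S_j$ be the simple modules with highest weights
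$(1^j,0^{n-j})$ and $((3/2)^j,(1/2)^{n-j})$. The spin module is $S:=S_0$; it is self-dual. We use the following
facts.

(S1) $S\otimes S=\Lambda_0\oplus\cdots\oplus\Lambda_n$ and $\Lambda_j\otimes S=S_0\oplus\cdots\oplus S_j$.
(This is the tensor product rule for a minuscule module.)

(S2) The braiding of $S\otimes S$ acts on $\Lambda_{n-k}$ by
$\lambda_n(-1)^{k(k+1)/2}q^{-k(k+1)}=\lambda_nw^{k(k+1)}$, where $\lambda_n$ is a monomial. (This is
Reshetikhin's eigenvalue formula; see \cite{RW}, Section 2.5.)

(S3) (\cite{We}, Sections 2--4.) There is an intertwiner $C$ of $S\otimes S$ which acts on $\Lambda_{n-k}$ by
$(-1)^k(q^{2k+1}-q^{-2k-1})/(q^2-q^{-2})$, such that $C_1=C\otimes1$ and $C_2=1\otimes C$ satisfy
$C_i^2C_j+(q^2+q^{-2})C_iC_jC_i+C_jC_i^2=C_j$ for $\{i,j\}=\{1,2\}$.

Set $X_i:=-\ii(q^2-q^{-2})C_i$. The eigenvalue corresponding to $\Lambda_{n-k}$ becomes $x_k$, and
\begin{equation}\label{eq:serre}
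X_i^2X_j-(w^2+w^{-2})X_iX_jX_i+X_jX_i^2=-\{2\}^2X_j\quad\text{for }\{i,j\}=\{1,2\}.
\end{equation}

The {\it spin polynomial} $J_n(L)\in\CC[q^{\pm1/2}]$ is the Reshetikhin-Turaev invariant (\cite{RT}) of the link $L$
colored by $S$, normalized so as not to depend on the framing. Its Taylor coefficients at $q^{1/2}=1$ are Vassiliev
invariants (\cite{BL,CDM}). So V-equivalent links have the same spin polynomials. For the same reason, they have the
same HOMFLY-PT polynomial, and in particular the same determinant.

\subsection{The representations $\rho_m$}

Let $m\geq0$ and $M:=2m+1$. Let $\cE_m$ be the space of functions $f$ on $\{0,\ldots,M\}$ such that
$f(j)=f(M-j)$. Writing $d:=2j-M$, we define operators $X,Y$ on $\cE_m$ by
\begin{gather*}
Xf(j):=(w^d+w^{-d})f(j),\qquad Yf(j):=\alpha(d)f(j+1)+\alpha(-d)f(j-1),\\
\alpha(d):=\{d-M\}/\{d\}.
\end{gather*}
This makes sense since $\alpha(M)=0$. Let $I_m$ be the polynomial of degree $\leq m$ such that
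$I_m(x_k)=w^{k(k+1)}$ for $0\leq k\leq m$.

\begin{proposition}\label{prop:model}
For $0\leq m\leq n$, there is an isomorphism $\on{Hom}(S_{n-m},S^{\otimes3})\simeq\cE_m$ taking $X_1,X_2$ to $X,Y$.
The formulas
$$
\rho_m(\sigma_1):=I_m(X),\qquad\rho_m(\sigma_2):=I_m(Y)
$$
define an absolutely irreducible representation of $B_3$, and $\gamma\in B_3$ acts on
$\on{Hom}(S_{n-m},S^{\otimes3})$ by $\lambda_n^{e(\gamma)}\rho_m(\gamma)$.
\end{proposition}

{\em Proof.} By (S1), $X_1$ has the simple eigenvalues $x_0,\ldots,x_m$ on this space. Let $(y_{kl})$ be the matrix of
$X_2$ in an eigenbasis. Relation (\ref{eq:serre}) with $i=1$ gives
$$
(x_l-x_{k+1})(x_l-x_{k-1})y_{kl}=0,\qquad\text{where }x_{-1}=x_0 .
$$
So $y_{kl}=0$ unless $|k-l|=1$ or $k=l=0$. The action of $\sigma_1\sigma_2$ conjugates $X_1$ to $X_2$, therefore
$y_{00}=x_0+\cdots+x_m=\{M+1\}/\{1\}=\alpha(-1)$.

Set $p_k:=y_{k,k+1}y_{k+1,k}$ for $k<m$, and $p_m:=0$. The diagonal entries of (\ref{eq:serre}) with $i=2$ give
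$$
\{2k+3\}p_k-\{2k-1\}p_{k-1}=\{2\}x_k\qquad(1\leq k\leq m).
$$
These equations determine $p_{m-1},\ldots,p_0$. They are satisfied by
$$
p_k=\frac{\{2k+1-M\}\{2k+3+M\}}{\{2k+1\}\{2k+3\}}=\alpha(2k+1)\alpha(-2k-3),
$$
since $\{d-M\}\{d+2+M\}-\{d-2-M\}\{d+M\}=\{2\}\{2d\}$. These numbers are nonzero for $k<m$. So after rescaling the
basis, the matrix of $X_2$ is that of $Y$ in the basis of indicator functions of the sets $\{j\,|\,|2j-M|=2k+1\}$.

By (S2), $\sigma_i$ acts by $\lambda_nI_m(X_i)$, so $\rho_m$ is a representation. As the $w^{k(k+1)}$ are distinct,
$X$ and $Y$ are polynomials in $\rho_m(\sigma_1)$ and $\rho_m(\sigma_2)$. Irreducibility then follows from the
simplicity of the spectrum of $X$ and from $p_k\neq0$. \hfill\qed\medskip

We set $\chi_m(\gamma):=\on{tr}\rho_m(\gamma)\in\CC(w)$.

\begin{corollary}\label{cor:traces}
If $\gamma,\gamma'\in B_3$ have the same exponent sum and V-equivalent closures, then
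$\chi_m(\gamma)=\chi_m(\gamma')$ for all $m\geq0$.
\end{corollary}

{\em Proof.} $J_n(\hat\gamma)$ is the quantum trace of $\gamma$ on $S^{\otimes3}$, corrected for the framing. So there is
a monomial $\lambda'_n$, independent of $\gamma$, such that
$$
J_n(\hat\gamma)=(\lambda'_n)^{e(\gamma)}\sum_{m=0}^n\dim_q(S_{n-m})\chi_m(\gamma).
$$
As $\chi_0=1$ and $\dim_qS\neq0$, the statement follows by induction. \hfill\qed\medskip

\section{Expansion at a root of unity} \label{sec:2}

In this section, $\ell=2n+1$ is a prime and $\omega$ is a primitive $\ell$th root of unity. We compute $\rho_n$ at
$w=\omega e^\eps$ modulo $\eps^2$. Fractions occurring in the exponent of an $\ell$th root of unity are understood in
$\ZZ/\ell$.

\subsection{The Weil representation}

The entries of $X,Y$ on $\cE_n$ are regular at $w=\omega$ (note that $\alpha(-\ell)=w^\ell+w^{-\ell}$), and
$x_0,\ldots,x_n$ remain distinct at this point. So the coefficients of $I_n$ and the entries of $\rho_n(\gamma)$ are regular
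at $\omega$.

Let $\cF$ be the space of functions on $\ZZ/\ell$ and let $\Pi$ be the involution $f(j)\mapsto f(-j)$. We identify
$\cE_n$ with the space of even functions. Set $e_k(j):=\omega^{2jk}$. For $g\in\cF$, let $g(\bx)$ be the operator of
multiplication by $g$, and let $g(\by)$ be the operator $e_k\mapsto g(k)e_k$. Set
$$
c(j):=\omega^{2j}+\omega^{-2j},\qquad\delta(j):=\omega^{2j}-\omega^{-2j},\qquad\tau(j):=\omega^{j^2+(\ell^2-1)/4}.
$$
At $\eps=0$, we have $X=c(\bx)$ and $Y=c(\by)$, hence $\rho_n(\sigma_1)=\tau(\bx)$ and $\rho_n(\sigma_2)=\tau(\by)$.

By a {\it word} we mean an element of the free group on $\sigma_1,\sigma_2$; we denote its image in $B_3$ by the same
letter. For a word $\gamma$, let $g_\gamma\in\on{GL}(\cF)$ and $\bar\gamma\in\on{SL}_2(\ZZ)$ be its images under
$$
\sigma_1\mapsto\tau(\bx),\ \ \sigma_2\mapsto\tau(\by)\qquad\text{and}\qquad
\sigma_1\mapsto\bigl(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\bigr),\ \
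\sigma_2\mapsto\bigl(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr).
$$
The second assignment is the usual epimorphism $B_3\to\on{SL}_2(\ZZ)$, whose kernel is generated by $\Delta^4$.

Set $\zeta:=e^{2\pi\ii/\ell}$, write $\omega^2=\zeta^a$, and set $\eta:=\zeta^{1/(2a)}$. When $\omega$ runs over the
primitive $\ell$th roots of unity, so does $\eta$. For $y=(y_1,y_2)\in(\ZZ/\ell)^2$, set
$H(y):=\eta^{y_1y_2}\zeta^{y_1\bx}\zeta^{y_2\by}$. Explicitly,
\begin{equation}\label{eq:H}
H(y)f(j)=\eta^{y_1y_2}\zeta^{y_1j}f(j+y_2/a),\qquad H(y)e_k=\zeta^{y_2(k+y_1/(2a))}e_{k+y_1/a}.
\end{equation}
These formulas imply
\begin{gather}
H(y)H(y')=\eta^{-\det(y,y')}H(y+y'),\qquad\Pi H(y)\Pi=H(-y),\label{eq:heis}\\
g_\gamma H(y)g_\gamma^{-1}=H(\bar\gamma y);\label{eq:weil}
\end{gather}
it suffices to check (\ref{eq:weil}) for $\gamma=\sigma_1,\sigma_2$ and $y=(1,0),(0,1)$.

\subsection{The term of order one}

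Define functions $b_1,b_2$ on $\ZZ/\ell$ by
$$
b_1(0):=0,\quad b_1(j):=2j-\ell\ \ (0<j<\ell),\qquad b_2(j):=\frac{(2j-\ell)^2-1}{4}\ \ (0\leq j\leq\ell).
$$
The function $b_1$ is odd and $b_2$ is even. If $u^\ell=1$ and $u\neq1$, then
\begin{equation}\label{eq:saw}
\sum_jb_1(j)u^j=\ell\,\frac{u+1}{u-1}.
\end{equation}
This identity and the computation of the second difference of $b_2$ give the Fourier expansions
\begin{equation}\label{eq:fourier}
b_1(j)=\sum_{r\neq0}\ii\cot\Big(\frac{\pi r}\ell\Big)\zeta^{rj},\qquad
b_2(j)=\frac{\ell^2-1}{12}+\frac12\sum_{r\neq0}\frac{\zeta^{rj}}{\sin^2(\pi r/\ell)}.
\end{equation}
Define functions $\beta^\ell,\varphi^\ell$ on $(\ZZ/\ell)^2$ by $\beta^\ell(0):=(\ell^2-1)/12$,
$$
\beta^\ell(y):=\frac1{2\sin^2(\pi y_1/\ell)}\ \text{ if }y_2=0\neq y_1,\quad
\varphi^\ell(y):=-\frac12\cot\frac{\pi y_1}\ell\cot\frac{\pi y_2}\ell\ \text{ if }y_1y_2\neq0,
$$
and by zero in the other cases. There is a unique assignment $\gamma\mapsto C^\ell_\gamma$, from words to functions on
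$(\ZZ/\ell)^2$, such that
\begin{equation}\label{eq:cocycle}
\begin{gathered}
C^\ell_{\sigma_1}(y)=\beta^\ell(y),\qquad
C^\ell_{\sigma_2}(y)=\beta^\ell(y_2,y_1)+\varphi^\ell(y)-\varphi^\ell(\bar\sigma_2^{-1}y),\\
C^\ell_{\gamma\gamma'}(y)=C^\ell_\gamma(y)+C^\ell_{\gamma'}(\bar\gamma^{-1}y).
\end{gathered}
\end{equation}
The functions $C^\ell_\gamma$ are even and do not depend on $\omega$.

\begin{proposition}\label{prop:first}
There is an even function $G$ such that, with $\Gamma:=1+\eps G(\bx)$, one has for every word $\gamma$
$$
\Gamma^{-1}\rho_n(\gamma)\Gamma\equiv\Big(1+\eps\sum_yC^\ell_\gamma(y)H(y)\Big)g_\gamma\mod\eps^2
$$
on the space of even functions.
\end{proposition}

{\em Proof.} Modulo $\eps^2$, we have $X=(c+\eps b_1\delta)(\bx)$; write $Y=c(\by)+\eps Y'$. Set
$$
\Phi:=\sum_y\varphi^\ell(y)H(y),\qquad G:=\frac12\sum_{h\neq0}b_1(h)\frac{c(h)}{\delta(h)}e_{2h}.
$$
We first prove:

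\begin{lemma}\label{lem:Y}
$Y'=(b_1\delta)(\by)+[\Phi+G(\bx),c(\by)]$ on even functions.
\end{lemma}

{\em Proof.} We apply both sides to $f_k:=e_k+e_{-k}$. For $0<j<\ell$ and $d=2j-\ell$, we have
$\alpha(\pm d)\equiv1\mp\eps\ell\,c(j)/\delta(j)$, while $\alpha(-\ell)\equiv2$. By (\ref{eq:saw}), the function
$\sum_hb_1(h)e_{2h}$ takes the value $\ell\,c(j)/\delta(j)$ at $j\neq0$, and it vanishes at $0$. As
$e_k(j+1)-e_k(j-1)=\delta(k)e_k(j)$, it follows that
\begin{equation}\label{eq:Y1}
Y'f_k=-\delta(k)\sum_hb_1(h)f_{k+2h}.
\end{equation}
We shall use the identities
\begin{gather*}
c(k+2h)-c(k)=\delta(h)\delta(k+h),\\
\delta(k+2h)-\delta(k)=\delta(h)c(k+h),\qquad\delta(k+2h)+\delta(k)=c(h)\delta(k+h).
\end{gather*}
By (\ref{eq:H}) and (\ref{eq:fourier}), and after the substitution $y_1=2ah$,
$$
2\Phi e_k=-\sum_{h\neq0}\frac{c(h)}{\delta(h)}b_1(k+h)e_{k+2h}.
$$
So $2[\Phi,c(\by)]e_k=\sum_{h\neq0}c(h)(b_1\delta)(k+h)e_{k+2h}$. The missing term $h=0$ of this sum is
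$2(b_1\delta)(\by)e_k$. Passing to $f_k$, then replacing $h$ by $-k-h$ and using $f_{-r}=f_r$, we get
\begin{align}
2\big((b_1\delta)(\by)+[\Phi,c(\by)]\big)f_k&=\sum_hc(k+h)(b_1\delta)(h)f_{k+2h}\nonumber\\
&=\sum_hb_1(h)\big(\delta(k+2h)-\delta(k)\big)f_{k+2h}.\label{eq:Y2}
\end{align}
On the other hand,
\begin{align}
2[G(\bx),c(\by)]f_k&=-\sum_hb_1(h)c(h)\delta(k+h)f_{k+2h}\nonumber\\
&=-\sum_hb_1(h)\big(\delta(k+2h)+\delta(k)\big)f_{k+2h}.\label{eq:Y3}
\end{align}
Half the sum of (\ref{eq:Y2}) and (\ref{eq:Y3}) is (\ref{eq:Y1}). \hfill\qed\medskip

{\em End of proof of Proposition \ref{prop:first}.} By Lemma \ref{lem:Y},
$$
\Gamma^{-1}X\Gamma\equiv(c+\eps b_1\delta)(\bx),\qquad
\Gamma^{-1}Y\Gamma\equiv(1+\eps\Phi)\,(c+\eps b_1\delta)(\by)\,(1-\eps\Phi).
$$
The definition of $I_n$ gives the identity of functions $I_n(c+\eps b_1\delta)\equiv(1+\eps b_2)\tau$. Therefore
\begin{align*}
\Gamma^{-1}\rho_n(\sigma_1)\Gamma&\equiv\big(1+\eps b_2(\bx)\big)g_{\sigma_1},\\
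\Gamma^{-1}\rho_n(\sigma_2)\Gamma&\equiv\big(1+\eps(b_2(\by)+\Phi-g_{\sigma_2}\Phi g_{\sigma_2}^{-1})\big)g_{\sigma_2}.
\end{align*}
By (\ref{eq:fourier}) and (\ref{eq:weil}), this is the statement for $\sigma_1$ and $\sigma_2$. By (\ref{eq:weil}) and the last
identity of (\ref{eq:cocycle}), the words for which the statement holds form a group. \hfill\qed\medskip

\section{The limit $\ell\to\infty$} \label{sec:3}

In this section, we determine the limit of the cocycles $C^\ell$. We then show that relations between their sums
against quadratic characters pass to this limit.

\subsection{The cocycle $R$}

Define functions on $\ZZ^2-\{0\}$ by $\beta(y):=1/y_1^2$ if $y_2=0$, $\varphi(y):=-1/(y_1y_2)$ if $y_1y_2\neq0$, and by zero
otherwise. They are the pointwise limits of $(2\pi^2/\ell^2)\beta^\ell$ and $(2\pi^2/\ell^2)\varphi^\ell$. Let $R_\gamma$ be the
functions defined by (\ref{eq:cocycle}) with $\beta,\varphi$ in place of $\beta^\ell,\varphi^\ell$. For $\theta$ real and
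$y_1\neq\theta y_2$, set
$$
P_\theta(y):=-\frac1{y_2(y_1-\theta y_2)}\ \text{ if }y_2\neq0,\qquad P_\theta(y):=-\frac\theta{y_1^2}\ \text{ if }y_2=0.
$$
We let $\on{SL}_2(\ZZ)$ act on $\theta$ by homographies.

\begin{lemma}\label{lem:R}
Let $\gamma$ be a word and $A=(A_{ij}):=\bar\gamma$.

1) If $\theta$ is irrational, then $R_\gamma(y)=P_\theta(y)-P_{A^{-1}\theta}(A^{-1}y)$.

2) If $A_{21}\neq0$, $x:=A_{11}/A_{21}$ and $y_1\neq xy_2$, then $R_\gamma(y)=P_x(y)$.
\end{lemma}

{\em Proof.} 1) The words for which the identity holds for all $\theta$ and $y$ form a group. For $\gamma=\sigma_1$, we have
$A^{-1}\theta=\theta+1$, and both sides are equal to $\beta(y)$. For $\gamma=\sigma_2$, we have
$A^{-1}\theta=\theta/(1-\theta)$ and $A^{-1}y=(y_1,y_2-y_1)$. Both sides are then equal to $1/(y_2(y_2-y_1))$ if
$y_2\neq0,y_1$, and to $-1/y_1^2$ otherwise.

2) Let $\theta$ tend to $x$. Then $A^{-1}\theta$ tends to infinity. As the second coordinate of $A^{-1}y$ is nonzero, the last
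term of 1) tends to zero. \hfill\qed\medskip

\subsection{Sums over conics}

By a {\it form} we mean a nondegenerate binary quadratic form with rational coefficients. It can be reduced modulo all
large primes.

\begin{lemma}\label{lem:limit}
Let $\gamma$ be a word, $Q$ a form and $D\in\QQ^\times$. Then, as the prime $\ell$ tends to infinity,
$$
\frac{2\pi^2}{\ell^2}\sum_{y\in(\ZZ/\ell)^2,\ Q(y)\equiv D}C^\ell_\gamma(y)\ \longrightarrow\sum_{y\in\ZZ^2,\ Q(y)=D}R_\gamma(y),
$$
and the series on the right converges absolutely.
\end{lemma}

{\em Proof.} $C^\ell_\gamma$ is a finite signed sum of transforms of $\beta^\ell$ and $\varphi^\ell$ by elements of
$\on{GL}_2(\ZZ)$, which do not depend on $\ell$. After a change of $Q$, it therefore suffices to treat the pairs
$(\beta^\ell,\beta)$ and $(\varphi^\ell,\varphi)$. We represent classes by integers $y_1,y_2$ with $|y_i|<\ell/2$.

Fix $B\geq2$. If $\ell$ is large and $|y_1|,|y_2|\leq B$, then $Q(y)\equiv D$ is equivalent to $Q(y)=D$. So the contribution
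of these $y$ has the required limit. It remains to bound the contribution of the other $y$, uniformly in $\ell$.

In the case of $\beta^\ell$, the congruence $Q(y_1,0)\equiv D$ has at most two solutions, so this contribution is
$O(B^{-2})$. In the case of $\varphi^\ell$, we have $(2\pi^2/\ell^2)|\varphi^\ell(y)|\leq1/|y_1y_2|$. For fixed $y_1\not\equiv0$,
the polynomial $Q(y_1,\cdot)-D$ has degree $1$ or $2$ modulo $\ell$, since $Q$ is nondegenerate. So the terms with
$|y_1|\leq|y_2|$ and $|y_2|>B$ contribute at most
$$
\sum_{y_1\neq0}\frac2{|y_1|\max(|y_1|,B)}=O\Big(\frac{\log B}B\Big).
$$
The same holds with $y_1,y_2$ exchanged, and the same bounds apply to the series over $\ZZ^2$. \hfill\qed\medskip

\begin{proposition}\label{prop:extract}
Let $(\gamma_i,Q_i,\nu_i)$ be a finite family of words, forms and rational numbers. Assume that for infinitely many primes
$\ell$, the number
$$
\sum_i\nu_i\sum_{y\in(\ZZ/\ell)^2}C^\ell_{\gamma_i}(y)\eta^{Q_i(y)}
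$$
is independent of the primitive $\ell$th root of unity $\eta$. Then for every $D\in\QQ^\times$,
$$
\sum_i\nu_i\sum_{y\in\ZZ^2,\ Q_i(y)=D}R_{\gamma_i}(y)=0.
$$
\end{proposition}

{\em Proof.} Write the first number as $\sum_{D=0}^{\ell-1}s_\ell(D)\eta^D$ by grouping the terms according to the value of
$Q_i(y)$. The coefficients $s_\ell(D)$ do not depend on $\eta$. By assumption, $\sum_Ds_\ell(D)z^D$ is the sum of a constant and of
a multiple of $1+z+\cdots+z^{\ell-1}$. So $s_\ell(D)$ is independent of $D\not\equiv0$. By Lemma \ref{lem:limit}, the second
number is then independent of $D\in\QQ^\times$. It vanishes when the denominator of $D$ is large, since the sums are then empty.
\hfill\qed\medskip

\section{Closed 3-braids} \label{sec:4}

In this section, we prove the following result. We first treat braids with equal exponent sums, then reduce the general case
to this one.

\begin{theorem}\label{thm:braids}
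Let $\gamma,\gamma'\in B_3$. If $\hat\gamma$ and $\hat\gamma'$ are V-equivalent, then $\hat\gamma'$ is isotopic to $\hat\gamma$ or to
$\hat\gamma$ with the opposite orientation.
\end{theorem}

\subsection{Reminders on $B_3$}

According to \cite{Mu}, every element of $B_3$ is conjugate to $\Delta^{2d}u$, where $d\in\ZZ$ and $u$ is of one of the types

(i) $\sigma_1^{a_1}\sigma_2^{-b_1}\cdots\sigma_1^{a_h}\sigma_2^{-b_h}$, with $h,a_i,b_i\geq1$;

(ii) $\sigma_1^m$, with $m\in\ZZ$;

(iii) $\sigma_1\sigma_2$, $\sigma_1\sigma_2\sigma_1$ or $(\sigma_1\sigma_2)^2$.

\noindent These types correspond to $|\on{tr}\bar\gamma|>2$, $=2$ and $<2$. In type (iii), the exponent sum determines $d$ and $u$.

Set $s:=w^2$. As $\rho_1$ is irreducible and $\rho_1(\sigma_i)$ has the eigenvalues $1,s$, it is the two-dimensional simple module
of the Hecke algebra, that is, the reduced Burau representation
\begin{equation}\label{eq:burau}
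\sigma_1\mapsto\begin{pmatrix}s&1\\0&1\end{pmatrix},\qquad
\sigma_2^{-1}\mapsto\begin{pmatrix}1&0\\1&s^{-1}\end{pmatrix},\qquad\Delta^2\mapsto-s^3.
\end{equation}
In particular, the value of $\chi_1(\gamma)$ at $s=1$ is $\on{tr}\bar\gamma$.

\subsection{Traces of braids of type (i)}

Let $\gamma$ be a word such that $A:=\bar\gamma$ has trace $t$ with $|t|>2$. The integral form $F_A(y):=\det(y,Ay)$ is invariant
under $A$, and its discriminant $t^2-4$ is not a square.

\begin{lemma}\label{lem:trace}
Let $\ell=2n+1$ be a prime modulo which $t^2-4$ is a nonzero square. Then $\chi_n(\gamma)$ does not vanish at $w=\omega$, and
$$
\frac d{d\eps}\Big|_{\eps=0}\log\chi_n(\gamma)=\frac12\sum_yC^\ell_\gamma(y)\big(\eta^{F_A(y)/(t-2)}+\eta^{F_A(y)/(t+2)}\big).
$$
\end{lemma}

{\em Proof.} Let $g:=g_\gamma$, and let $\on{Tr}$ be the trace on $\cF$. By (\ref{eq:heis}) and (\ref{eq:weil}),
$H(z)gH(z)^{-1}=\eta^{F_A(z)}H(z-Az)g$. The matrix $1-A$ is invertible modulo $\ell$, and $F_A(z-Az)=(2-t)F_A(z)$. Taking traces,
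and repeating the argument with $(g\Pi,-A)$ in place of $(g,A)$, we get
$$
\on{Tr}(H(y)g)=\eta^{F_A(y)/(t-2)}\on{Tr}g,\qquad\on{Tr}(H(y)g\Pi)=\eta^{F_A(y)/(t+2)}\on{Tr}(g\Pi).
$$
As $\on{Tr}H(y)=0$ for $y\neq0$, the $H(y)$ form a basis of $\on{End}\cF$, and $g=\ell^{-1}\sum_y\on{Tr}(H(y)g)H(-y)$. It follows that
$\on{Tr}g\neq0$. By (\ref{eq:H}), $\on{Tr}(H(y)\Pi)=1$ for all $y$, so
$$
\on{Tr}(g\Pi)=\ell^{-1}\on{Tr}g\sum_y\eta^{F_A(y)/(t-2)}=\on{Tr}g;
$$
indeed, the form in the exponent is equivalent to $y_1y_2$ modulo $\ell$. Now if $T$ commutes with $\Pi$, its trace on even functions
is $(\on{Tr}T+\on{Tr}(T\Pi))/2$. The result then follows from Proposition \ref{prop:first}. \hfill\qed\medskip

Let $\mu$ be the eigenvalue of $A$ with $|\mu|>1$. For $N\in\QQ^\times$, let $o_A(N)$ be the number of orbits of
$\langle A\rangle$ on $\{y\in\ZZ^2\,|\,F_A(y)=N\}$.

\begin{lemma}\label{lem:orbits}
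$o_A(N)$ is finite, and $\sum_{F_A(y)=N}R_\gamma(y)=(\mu^{-1}-\mu)\,o_A(N)/N$.
\end{lemma}

{\em Proof.} Let $(\theta,1)$ and $(\theta',1)$ be the eigenvectors of $A$ for $\mu^{-1}$ and $\mu$. Set $l(y):=y_1-\theta y_2$ and
$l'(y):=y_1-\theta'y_2$. Then
$$
l\circ A=\mu l,\qquad l'\circ A=\mu^{-1}l',\qquad F_A=A_{21}ll',\qquad A_{21}(\theta-\theta')=\mu^{-1}-\mu .
$$
By Lemma \ref{lem:R}, $R_\gamma(y)=P_\theta(y)-P_\theta(A^{-1}y)$. So the sum of $R_\gamma$ over the orbit of $y$ telescopes to
$\lim_{k\to+\infty}P_\theta(A^ky)-\lim_{k\to-\infty}P_\theta(A^ky)$. Outside the line $y_2=0$, we have
$P_\theta=-(\theta-\theta')/(l(l'-l))$. So the first limit is $0$ and the second one is $-(\theta-\theta')/(l(y)l'(y))$. Each orbit
therefore contributes $(\mu^{-1}-\mu)/N$. The number of orbits is finite since the series converges. \hfill\qed\medskip

\subsection{Equal exponent sums}

\begin{proposition}\label{prop:equal}
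If $e(\gamma)=e(\gamma')$ and $\chi_m(\gamma)=\chi_m(\gamma')$ for all $m$, then $\gamma'$ is conjugate to $\gamma$ or to $\gamma^{rev}$.
\end{proposition}

{\em Proof.} Set $A:=\bar\gamma$ and $A':=\bar\gamma'$. The equality for $m=1$ shows that $A$ and $A'$ have the same trace $t$, so
$\gamma$ and $\gamma'$ are of the same type. In type (iii), there is nothing more to prove.

In type (ii), $\rho_2(\Delta^2)$ is a scalar whose cube is $\det\rho_2(\Delta^2)=s^{24}$. So $\chi_2(\Delta^{2d}\sigma_1^m)$ is a
nonzero constant times $s^{8d}(1+s^m+s^{3m})$. This determines $m$, and the exponent sum then determines $d$.

Assume now that $|t|>2$. There are infinitely many primes modulo which $t^2-4$ is a nonzero square. Set
$h(N):=(o_A(N)-o_{A'}(N))/N$. By Lemma \ref{lem:trace}, Proposition \ref{prop:extract} and Lemma \ref{lem:orbits},
$$
h((t-2)D)+h((t+2)D)=0\qquad\text{for all }D\in\QQ^\times .
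$$
If $h(N)\neq0$, it follows that $h(Nr^k)\neq0$ for all $k\in\ZZ$, where $r:=(t+2)/(t-2)\neq\pm1$. This is impossible, since $h$ is
supported on the integers. So $h=0$, and $F_A,F_{A'}$ represent the same integers.

In particular, they have the same content. Dividing by it, we obtain two primitive indefinite forms with the same nonsquare
discriminant and the same values. By the theorem of Dirichlet and Weber, such a form represents infinitely many primes (\cite{Web}).
Let $p$ be an odd prime represented by both forms and not dividing the discriminant. Each of them is equivalent to a form
$py_1^2+by_1y_2+b'y_2^2$, where $b^2$ is congruent to the discriminant modulo $4p$. This condition determines $b$ modulo $2p$ up to sign.
So $F_{A'}=F_A\circ B$ for some $B\in\on{GL}_2(\ZZ)$.

If $\det B=1$, then $F_A\circ B=F_{B^{-1}AB}$. If $B=\on{diag}(1,-1)$, then $F_A\circ B=F_{BA^{-1}B}$, and $BA^{-1}B$ is the image of
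$\gamma^{rev}$. As a matrix $A$ is determined by $F_A$ and by its trace, $A'$ is conjugate in $\on{SL}_2(\ZZ)$ to the image of $\gamma$ or
of $\gamma^{rev}$. So $\gamma'$ is conjugate to $\Delta^{4d}\gamma$ or to $\Delta^{4d}\gamma^{rev}$ for some $d$. The equality of the exponent
sums gives $d=0$. \hfill\qed\medskip

\subsection{Unequal exponent sums}

The next lemma is close to \cite{Sto}, Theorem 6.3; the exceptions come from the pairs of \cite{Bi}. We prove the form which we need.

\begin{lemma}\label{lem:torus}
Let $k\not\equiv1\bmod6$. If $e(\gamma)=k-1$ and $\chi_1(\gamma)=\chi_1(\sigma_1^k\sigma_2^{-1})$, then $\gamma$ is conjugate to
$\sigma_1^k\sigma_2^{-1}$.
\end{lemma}

{\em Proof.} By (\ref{eq:burau}), $\chi_1(\sigma_1^k\sigma_2^{-1})=(s^{k+1}-s^{-1})/(s-1)$. Up to sign, this is a sum of $r:=|k+2|$
consecutive powers of $s$, and $r\not\equiv3\bmod6$. We show that there is at most one conjugacy class with this value of $\chi_1$ and a
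given exponent sum. Let $\Delta^{2d}u$ be a representative of such a class, as in the list above. Note that $r=|\on{tr}\bar\gamma|$.

If $r\leq1$, the type is (iii) and the claim is clear. If $r=2$, then $u=\sigma_1^m$ and $\chi_1=(-s^3)^d(1+s^m)$. So $m=\pm1$, and the
exponent sum $6d+m$ determines $d$ and $m$.

If $r\geq3$, the type is (i). Set $a:=\sum a_i$ and $b:=\sum b_i$. By (\ref{eq:burau}), $\chi_1(u)$ has nonnegative coefficients and its
extreme degrees are $-b$ and $a$. So $r=a+b+1$, and the parity of $d$ is determined by the sign of $\chi_1(\gamma)$. At $s=1$, write each of
the two matrices in (\ref{eq:burau}) as the sum of the identity and of an elementary matrix, and expand the product. This gives
$r\geq2+ab$. So $a=1$ or $b=1$, that is, $u=\sigma_1^{r-2}\sigma_2^{-1}$ or $u=\sigma_1\sigma_2^{2-r}$. The exponent sum is respectively
$6d+(r-3)$ or $6d-(r-3)$. As the parity of $d$ is fixed and $6\nmid r-3$, the exponent sum determines $u$ and $d$. \hfill\qed\medskip

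{\em Proof of Theorem \ref{thm:braids}.} Set $e:=e(\gamma)$ and $e':=e(\gamma')$. If $e=e'$, the result follows from Corollary
\ref{cor:traces} and Proposition \ref{prop:equal}. So we may assume that $e<e'$.

Let $\cP$ be the HOMFLY-PT polynomial, with the skein relation $v^{-1}\cP_+-v\cP_-=z\cP_0$ and $z^2=-(s+2+s^{-1})$. The expansion of the
Markov trace in characters of the Hecke algebra (\cite{Jo}) gives
$$
\cP(\hat\gamma)=v^{e}\big(U_e+V_e\,\chi_1(\gamma)\big).
$$
Here $U_e,V_e$ are linear combinations of $v^{-2},1,v^2$ whose coefficients are functions of $s$ depending only on $e$, and the
coefficients of $v^{\pm2}$ in $V_e$ are nonzero. So for given $e$, there is exactly one value of $\chi_1(\gamma)$ for which the coefficient of
$v^{e-2}$ vanishes, and exactly one for which that of $v^{e+2}$ vanishes. The braids $\sigma_1^k\sigma_2^{\pm1}$ close to the torus link
$T(2,k)$, whose polynomial involves only $v^{k-1}$ and $v^{k+1}$. So these two values are $\chi_1(\sigma_1^{e+1}\sigma_2^{-1})$ and
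$\chi_1(\sigma_1^{e-1}\sigma_2)$, respectively.

The common polynomial of $\hat\gamma$ and $\hat\gamma'$ contains neither $v^{e-2}$ nor $v^{e'+2}$. With $k:=e+1$ and $k':=e'-1$, we therefore have
$$
\chi_1(\gamma)=\chi_1(\sigma_1^k\sigma_2^{-1}),\qquad\chi_1(\gamma')=\chi_1(\sigma_1^{k'}\sigma_2),
$$
and $\cP(T(2,k))=\cP(T(2,k'))$. Comparing determinants gives $|k|=|k'|$. Comparing degrees in $v$ then gives $k=k'$ or $|k|=|k'|=1$. In both
cases, $T(2,k)=T(2,k')$.

If $k\equiv1$ and $k'\equiv-1\bmod6$, then $k=1$ and $k'=-1$, so $e=e'=0$, which is excluded. Passing to the mirror images and exchanging the two
braids if necessary, we may therefore assume that $k\not\equiv1\bmod6$. By Lemma \ref{lem:torus}, $\hat\gamma=T(2,k)$. This link is also the closure
of $\sigma_1^{k'}\sigma_2$, whose exponent sum is $e'$. We are reduced to the case of equal exponent sums. \hfill\qed\medskip

\section{Montesinos links} \label{sec:5}

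In this section, we apply the results of Sections \ref{sec:2} and \ref{sec:3} to matrix coefficients instead of traces. The limit series attached to
a Montesinos link takes rational values, and we read the fractions of the link from the large primes occurring in their denominators.

\subsection{Statement}

A tangle with two lower and two upper ends becomes a tangle with one lower and three upper ends when its lower right end is bent upwards. In this way,
$B_3$ acts on such tangles. Let $T_\gamma$ be the image under $\gamma$ of the tangle formed by a cap and a cup. If $\bar\gamma=(A_{ij})$, then
$T_\gamma$ is the rational tangle with fraction $A_{11}/A_{21}$; this fixes our sign convention. For $\gamma_0:=\sigma_1\sigma_2$, the fraction is $0$ and
$T_{\gamma_0}$ is the identity tangle.

For $k\geq3$ and $r_1,\ldots,r_k\in\QQ-\ZZ$, the Montesinos link $M(r_1,\ldots,r_k)$ is the closure of the composition of the rational tangles with these
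fractions. Set $\xi:=r_1+\cdots+r_k$. We recall (\cite{BZ}, Chapter 12) that the determinant of the link is $|\xi|$ times the product of the denominators of
the $r_i$; in particular, $\xi\neq0$ for a knot. The unoriented link depends only on $\xi$ and on the sequence of the classes $r_i\in\QQ/\ZZ$, up to cyclic
permutation and reversal. The other permutations are realized by mutations.

\begin{theorem}\label{thm:mont}
Let $L=M(r_1,\ldots,r_k)$ and $L'=M(r'_1,\ldots,r'_k)$, with arbitrary orientations. Assume that $\xi\neq0$ and that
\begin{equation}\label{eq:hyp}
r_i+r_j\not\equiv\xi\bmod\ZZ\qquad\text{for }i\neq j.
\end{equation}
If $L$ and $L'$ are V-equivalent, then $\xi'=\xi$ and the $r'_i$ are congruent modulo $\ZZ$ to a permutation of the $r_i$.
\end{theorem}

Condition (\ref{eq:hyp}) says that no $k-2$ of the fractions have an integral sum. It holds whenever $k=3$, in which case the conclusion implies that $L$ and
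$L'$ are isotopic as unoriented links. It also holds whenever the denominators are pairwise coprime.

\subsection{The series $\Theta_L$}

Let $L=M(r_1,\ldots,r_k)$ with $\xi\neq0$. Define a finitely supported function $\dd:\QQ/\ZZ\to\ZZ$ by
$$
\dd:=[r_1]+\cdots+[r_k]+(2-k)[0].
$$
For $m\in\ZZ$ and $u\in\QQ$, let $N(m,u)$ be the sum of $\dd(x)$ over the $x$ such that $u+xm\in\ZZ$. For $D\in\QQ^\times$, set
\begin{equation}\label{eq:Theta}
\Theta_L(D):=\frac{\#\{h\in\ZZ\,|\,h^2=\xi D\}}D+\sum_{\substack{m\in\ZZ-\{0\},\ u\in\QQ\\u(m+u/\xi)=D}}\frac{N(m,u)}{mu}.
\end{equation}
In the nonzero terms, $u$ and $m+u/\xi$ have bounded denominators and their product is $D$. So the sum is finite.

\begin{proposition}\label{prop:Theta}
If $L,L'$ are V-equivalent Montesinos links with nonzero determinant, then $\Theta_L=\Theta_{L'}$.
\end{proposition}

{\em Proof.} 1) We first express $J_n(L)$ in terms of $\rho_n$. As $S$ is self-dual, a change of orientations or of framings multiplies the morphism attached to a
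tangle by a monomial. Bending identifies $\on{End}(S\otimes S)$ with $\on{Hom}(S,S^{\otimes3})\simeq\cE_n$. The projector onto $\Lambda_j$ corresponds to a multiple of
the indicator function $1_j$ of $\{j,2n+1-j\}$. So the cap-cup tangle corresponds to a multiple of $1_0$.

Set $\psi_\gamma:=\rho_n(\gamma)1_0$. It follows that $T_\gamma$ acts on $\Lambda_j$ by $\psi_\gamma(j)/\psi_{\gamma_0}(j)$, up to a monomial independent of $j$. The
closure of a tangle is obtained by capping off the second and third upper ends and joining the two remaining ends. As $\gamma_0$ conjugates $X_1$ to $X_2$, the
resulting linear form on $\cE_n$ is proportional to $f\mapsto(\rho_n(\gamma_0)^{-1}f)(0)$. Its value on the identity tangle is $(\dim_qS)^2$.

Choose words $\gamma_i$ with fractions $r_i$. Up to a monomial, $J_n(L)$ is then $(\dim_qS)^2Z_n(L)$, where
$$
Z_n(L):=\Big(\rho_n(\gamma_0)^{-1}\big(\psi_{\gamma_0}^{1-k}\psi_{\gamma_1}\cdots\psi_{\gamma_k}\big)\Big)(0)
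$$
and the product of functions is taken pointwise. This expression does not change when $\rho_n$ is conjugated by a diagonal matrix. We may therefore compute it with the
right side of Proposition \ref{prop:first}.

2) Let $\ell=2n+1$ be a large prime. Let $\gamma$ be one of the words $\gamma_0,\ldots,\gamma_k$, let $x$ be its fraction, and set $\psi:=g_\gamma1_0$. As $1_0$ is fixed by
$H(1,0)$, (\ref{eq:weil}) shows that $\psi$ is fixed by all the $H(xy_2,y_2)$. With $u:=y_1-xy_2$, (\ref{eq:heis}) gives $H(y)=\eta^{uy_2}H(u,0)H(xy_2,y_2)$. Therefore
$$
H(y)\psi(j)=\eta^{uy_2}\zeta^{uj}\psi(j).
$$
Taking $y_1=0$ and $j=0$, we obtain $\psi(j)=\psi(0)\omega^{-xj^2}$ for all $j$; in particular, $\psi$ vanishes nowhere. So the logarithmic derivative of $\psi_\gamma(j)$ at
$\eps=0$ is $\sum_yC^\ell_\gamma(y)\eta^{uy_2}\zeta^{uj}$.

The linear form $f\mapsto(g_{\gamma_0}^{-1}f)(0)$ on $\cF$ is invariant under the translation $H(0,1)$, so it is a nonzero multiple of $f\mapsto\sum_jf(j)$. Moreover,
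$$
\sum_jH(y)f(j)=\eta^{-y_1y_2}\sum_j\zeta^{y_1j}f(j),\qquad\sum_j\zeta^{uj}\omega^{-\xi j^2}=\eta^{u^2/\xi}\sum_j\omega^{-\xi j^2},
$$
and the last sum is a nonzero Gauss sum. Set $Q_x(y):=u(y_2+u/\xi)$, where $u=y_1-xy_2$. It follows that $Z_n(L)$ is regular and nonzero at $\omega$, and that its logarithmic
derivative at $\eps=0$ is
$$
\sum_{i=1}^k\sum_yC^\ell_{\gamma_i}(y)\eta^{Q_{r_i}(y)}+\sum_yC^\ell_{\gamma_0}(y)\big((1-k)\eta^{Q_0(y)}-\eta^{Q_0(y_1,-y_2)}\big).
$$

3) $Z_n(L)/Z_n(L')$ is a monomial, so its logarithmic derivative does not depend on $\omega$. We apply Proposition \ref{prop:extract}. If $Q_x(y)=D\neq0$, then $u\neq0$, so Lemma
\ref{lem:R}, 2) applies. As $P_0(y_1,-y_2)=-P_0(y)$, we find that the number
$$
\sum_{i=1}^k\ \sum_{Q_{r_i}(y)=D}P_{r_i}(y)+(2-k)\sum_{Q_0(y)=D}P_0(y)
$$
is the same for $L$ and $L'$. The terms with $y_2=m\neq0$ give the opposite of the sum in (\ref{eq:Theta}). The terms with $y_2=0$ give $-\xi/y_1^2=-1/D$ for each integer $y_1$ with
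$y_1^2=\xi D$. So this number is $-\Theta_L(D)$. \hfill\qed\medskip

\subsection{Proof of Theorem \ref{thm:mont}}

Let $*$ be the involution $x\mapsto\xi-x$ of $\QQ/\ZZ$, and set $\DD:=\dd-\dd^*$. Set
$$
\nu(m,u):=N(m,u)-N(-m,u+\xi m)=\sum_{x\,|\,u+xm\in\ZZ}\DD(x).
$$

\begin{lemma}\label{lem:polar}
Let $A,B\in\QQ^\times$. The following holds for all large primes $p$. If there are an integer $m>0$ and $u\in\QQ$ with $mu=A$ and $u^2=\xi B$ (such a pair is unique), then
$$
p\,\Theta_L(Ap+B)\equiv2\nu(mp,u)/A\mod p\ZZ_{(p)} .
$$
Otherwise, $\Theta_L(Ap+B)\in\ZZ_{(p)}$.
\end{lemma}

{\em Proof.} $D:=Ap+B$ is a unit at $p$. Consider a nonzero term of the sum (\ref{eq:Theta}), indexed by $(m',u)$, and set $v:=m'+u/\xi$. As $u,v$ have bounded denominators and $uv=D$,
they are units at $p$. So the term belongs to $\ZZ_{(p)}$ unless $m'=mp$ with $m\in\ZZ-\{0\}$.

Assume that this is the case. Then $|u|$ and $|v|$ are bounded below, $|uv|=O(p)$ and $|v-u/\xi|=|m|p$. So $m$ is bounded, and one of $u,v$ is bounded. If $u$ is bounded, then $(m,u)$ belongs to a
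finite set independent of $p$. For $p$ large, the equation $mup+u^2/\xi=Ap+B$ then forces $mu=A$ and $u^2=\xi B$.

The involution $(m',u)\mapsto(-m',u+\xi m')$ preserves the equation and exchanges $u$ with $\xi v$. It reduces the case where $v$ is bounded to the previous one.

So all the terms belong to $\ZZ_{(p)}$ if there is no pair $(m,u)$ as in the statement. If there is one, the only possible exceptions are the terms indexed by $\pm(mp,u)$ and $\pm(-mp,u+\xi mp)$. Their
sum is
$$
\frac{2N(mp,u)}{mpu}-\frac{2N(-mp,u+\xi mp)}{mp(u+\xi mp)},
$$
which gives the result. \hfill\qed\medskip

{\em Proof of Theorem \ref{thm:mont}.} $L'$ has the same determinant as $L$, so $\xi'\neq0$ and $\Theta_L=\Theta_{L'}$. We denote with a prime the objects attached to $L'$.

By (\ref{eq:hyp}), a $*$-invariant submultiset of $\{r_1,\ldots,r_k\}\subset\QQ/\ZZ$ consists of distinct fixed points of $*$. There are two such points, $\xi/2$ and $(\xi+1)/2$. As $k\geq3$, the positive
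part of $\dd$ is not $*$-invariant. So $\DD\neq0$.

Let $u\in\QQ^\times$. We apply Lemma \ref{lem:polar} to $L$ and $L'$, with $A=u$, $B=u^2/\xi$, and with large primes $p$ congruent to $1$ modulo the denominators of all the $r_i$ and $r'_i$. For $L$, it gives
\begin{equation}\label{eq:residue}
p\,\Theta_L(Ap+B)\equiv2\DD(-u)/u\mod p\ZZ_{(p)} .
\end{equation}
Choose $u$ such that $\DD(-u)\neq0$. Then $\Theta_{L'}(Ap+B)\notin\ZZ_{(p)}$. So there are an integer $m>0$ and $u'\in\QQ$ with $mu'=u$, $u'^2=\xi'u^2/\xi$ and $\nu'(mp,u')\neq0$. It follows that
$\xi=m^2\xi'$ and that $\DD'\neq0$. We may therefore exchange the roles of $L$ and $L'$, and we get $\xi=\xi'$. Now (\ref{eq:residue}) holds for both links and for every $u$, hence $\DD=\DD'$.

So $\dd-\dd'$ is $*$-invariant. Write it as $\mathfrak p-\mathfrak p'$, where $\mathfrak p$ and $\mathfrak p'$ are disjoint submultisets of $\{r_i\}$ and $\{r'_i\}$. They are $*$-invariant, and they have the same
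cardinality and the same sum in $\QQ/\ZZ$. We have seen that $\mathfrak p$ consists of distinct fixed points. If it has one element, then $\mathfrak p'$ is the other fixed point, and the sums differ by $1/2$. If it has
two elements, then its sum is $\xi+1/2$, while $\mathfrak p'$ has the form $\{x,\xi-x\}$ and has sum $\xi$. So $\mathfrak p$ is empty, and $\dd=\dd'$. \hfill\qed\medskip

\section{An open case} \label{sec:6}

In this section, we indicate the limit of the argument of Section \ref{sec:5}. The function $\DD$ does not see which pairs $\{x,\xi-x\}$ occur among the fractions. For example, the links
$$
M\Big(\frac12,-\frac7{15},\frac13,-\frac13\Big)\qquad\text{and}\qquad M\Big(\frac13,-\frac3{10},\frac13,-\frac13\Big)
$$
have the same $\xi=1/30$ and the same $\DD$. This is the reason for condition (\ref{eq:hyp}). We do not know whether the terms of higher order in $\eps$ allow one to remove it, that is, whether the spin polynomials
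determine every Montesinos link with nonzero determinant up to mutation, among Montesinos links.

\end{document}
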